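\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{An elementary proof of global uniqueness\\ in a passive inverse problem of helioseismology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
We consider the recovery of a complex-valued radial potential with a Coulomb tail from its radiation Green's function on one sphere, or from the imaginary part of this function on two spheres. We give a short proof of the uniqueness theorem of Agaltsov, Hohage and Novikov for this problem. Their appeal to multidimensional inverse theory is replaced by one norm estimate on polynomials and the Weierstrass approximation theorem. The proof also shows that no pair of observation heights has to be excluded.
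\end{quote}

\section{Introduction}

\subsection{Acoustic field in the Sun and the inverse problem}

In the model of \cite{Gizon,AHN}, solar oscillations at frequency $\omega$ obey a Schr\"odinger equation with a random source $f$,
\begin{equation}\label{eq:schr}
 (L_v-k^2)\psi=f \quad\text{in }\mathbb R^3,\qquad L_v=-\Delta+v,
\end{equation}
where
\begin{equation}\label{eq:acoustic}
 k=k_\omega=\sqrt{\frac{\omega^2}{c_0^2}-\frac1{4H^2}},\qquad
 v=v_\omega=k^2-\frac{\omega^2+2i\omega\gamma}{c^2}+\rho^{1/2}\Delta\rho^{-1/2}.
\end{equation}
The sound speed $c\ge c_{\min}>0$, the attenuation $\gamma$ and the density $\rho>0$ are bounded real functions of $r=|x|$, with $\rho\in W^{2,\infty}(\mathbb R_+)$ and $\rho^{1/2}\Delta\rho^{-1/2}$ bounded. They are known in the upper atmosphere:
\begin{equation}\label{eq:atm}
 c=c_0,\qquad \rho=\rho_0e^{-(r-R_a)/H},\qquad \gamma=0\qquad (r\ge R_a).
\end{equation}
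In this region $v=1/(Hr)$. The frequency lies above the cutoff $c_0/(2H)$, so that $k>0$. For suitably distributed sources, the cross correlations of $\psi$ give access to the imaginary part of the Green's function of \eqref{eq:schr}. Agaltsov, Hohage and Novikov \cite{AHN} proved that this imaginary part, measured at two heights, determines $v$.

\subsection{Earlier work}

The proof in \cite{AHN} recovers the scattering matrix, then the Dirichlet-to-Neumann map of a ball, and finally invokes Novikov's multidimensional uniqueness theorem \cite{Nov88}. That theorem rests on exponentially growing solutions, as does the related one of Sylvester and Uhlmann \cite{SU}. Later results on passive imaging without spherical symmetry \cite{Nov24,MH} also end with an application of \cite{Nov88}.

For radial potentials there are other routes to uniqueness at fixed energy. One makes the angular momentum $\ell$ complex \cite{Loeffel,DN}, in the spirit of the Borg--Marchenko theorem and its short proof by Bennewitz \cite{Ben}. Another combines a Hausdorff moment problem with Simon's $A$-amplitude \cite{DMMN}.

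Closest to our argument is the work of Ramm \cite{Ramm}. From equality of phase shifts he derives the orthogonality relation \eqref{eq:orth} below. He then uses transformation operators, the Nevanlinna class and a three-dimensional completeness theorem. In \cite[Section 3.6]{Ramm} he observes heuristically that uniqueness would follow from M\"untz's theorem if the regular solutions could be replaced by their leading terms, multiples of $r^{\ell+1}$. He adds that it is unclear whether this step can be justified directly.

Lemma~\ref{lem:complete} is such a justification, and it is the main contribution of this article. We estimate the regular solutions for many $\ell$ at once, by regarding them as the eigenvalues of an operator on polynomials. Deducing completeness from closeness to a complete system is an idea of Paley and Wiener \cite{PW}. The operator is a relative of the transformation operators of \cite{Gilbert,Ramm}, but no kernel has to be constructed. The separation of variables and the use of the Coulomb phase at two heights are taken from \cite{AHN}.

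Section~\ref{sec:main} states the results and the facts about the direct problem that we quote. Section~\ref{sec:proof} contains the proof, which uses no result from the theory of inverse problems.

\section{Main results}\label{sec:main}

\subsection{The radiation Green's function}\label{sec:direct}

Fix $\alpha\in\mathbb R$ and $R_a>0$. We consider complex-valued potentials such that
\begin{equation}\label{eq:pot}
 v(x)=\widetilde v(|x|),\qquad \widetilde v\in L^\infty(\mathbb R_+),\qquad \widetilde v(r)=\alpha/r\quad\text{for } r\ge R_a.
\end{equation}
The radiation Green's function $G_v(x,x')$ is the kernel of $(L_v-k^2)^{-1}$, continued meromorphically from $\Im k>0$ to $k>0$. Let $\Sigma^P_v$ be the set of positive $k$ that are poles of $G_v$ or of $G_{\overline v}$. For $k\in\mathbb R_+\setminus\Sigma_v^P$ we use two standard properties \cite{Saito,AK}, on which \cite{AHN} also relies.
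\begin{itemize}
\item[(G1)] $G_v$ is continuous for $x\ne x'$, and $|x-x'|\,G_v(x,x')$ is bounded on bounded sets.
\item[(G2)] For compactly supported $f\in L^2(\mathbb R^3)$, the function $\psi=\int G_v(\cdot,x')f(x')\,dx'$ is the only solution of \eqref{eq:schr} in $H^2_{\rm loc}(\mathbb R^3)$ that is \emph{radiating}. This means that, for a fixed $\varepsilon\in(0,\frac12]$,
\[
 \int_{|x|\ge1}\Bigl(|x|^{-1-\varepsilon}|\psi|^2+|x|^{-1+\varepsilon}\bigl|\nabla\psi+\bigl(\tfrac1{|x|}-ik\bigr)\tfrac{x}{|x|}\psi\bigr|^2\Bigr)dx<\infty .
\]
\end{itemize}

For an integer $\ell\ge0$ let $h_\ell(r)=H^+_\ell(\frac{\alpha}{2k},kr)$ be the outgoing Coulomb wave function. It solves
\[
 h''=Q_\ell h,\qquad Q_\ell(r)=\ell(\ell+1)r^{-2}+\alpha r^{-1}-k^2 .
\]
We quote its limiting forms from \cite[\S\S33.5, 33.11]{NIST}, where the constants $C_\ell$ are positive.
\begin{itemize}
\item[(H1)] $|h_\ell|\to1$ and $h_\ell'-ikh_\ell=O(1/r)$ as $r\to\infty$.
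\item[(H2)] $\Im h_\ell(r)\sim C_\ell(kr)^{\ell+1}$ as $r\to0$ at fixed $\ell$, and $\Re h_\ell(r)\sim (kr)^{-\ell}/((2\ell+1)C_\ell)$ as $\ell\to\infty$ at fixed $r$.
\end{itemize}
By (H1), the constant Wronskian $\Im(\overline{h_\ell}h_\ell')$ equals $k$. Hence $h_\ell$ has no zeros, and
\begin{equation}\label{eq:phase}
 h_\ell=|h_\ell|e^{i\vartheta_\ell/2},\qquad \vartheta_\ell'=2k/|h_\ell|^2>0 .
\end{equation}

\subsection{Uniqueness results}

Put $M^4_R=\{(x,x')\colon |x|=|x'|=R,\ x\ne x'\}$.

\begin{theorem}\label{thm:main}
Let $v_1,v_2$ satisfy \eqref{eq:pot} and let $k\in\mathbb R_+\setminus(\Sigma^P_{v_1}\cup\Sigma^P_{v_2})$. Each of the following conditions implies that $v_1=v_2$ a.e.:
\begin{itemize}
\item[(A)] $G_{v_1}=G_{v_2}$ on $M^4_{R_o}$ for some $R_o\ge R_a$;
\item[(B)] $\Im G_{v_1}=\Im G_{v_2}$ on $M^4_{R_o}\cup M^4_{R_o^\dagger}$ for some $R_o^\dagger>R_o\ge R_a$.
\end{itemize}
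\end{theorem}

\begin{remark}
This contains \cite[Theorem 1]{AHN}. There, (B) carries the additional hypothesis that $R_o^\dagger$ lies outside the set
\[
 \Sigma^S_{\alpha,k,R_o}=\bigl\{r\ge R_o\colon \vartheta_\ell(r)-\vartheta_\ell(R_o)\in\pi\mathbb Z\ \text{for some }\ell\ge0\bigr\},
\]
and this set is asserted to be discrete without finite accumulation points. We do not need the hypothesis. The assertion is proved in Lemma~\ref{lem:phase}.
\end{remark}

The proof goes as follows. In Section~\ref{sec:regular} we show that products of regular radial solutions with large $\ell$ form a complete system. In Sections~\ref{sec:green} and \ref{sec:phase} we compute the partial waves of $G_v$ and bound the phase $\vartheta_\ell$. In Section~\ref{sec:end} we conclude that the data make $\widetilde v_1-\widetilde v_2$ orthogonal to these products. First we record the consequence for the Sun, cf.\ \cite[Corollary 1]{AHN}.

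\begin{corollary}
Let $(c_j,\rho_j,\gamma_j)$, $j=1,2$, be solar parameters as in Section~1.1, with the same constants in \eqref{eq:atm}. Suppose that, at two distinct frequencies above the cutoff, the potentials and wavenumbers \eqref{eq:acoustic} satisfy the hypotheses of Theorem~\ref{thm:main} with condition (B). Then the two sets of parameters agree a.e.
\end{corollary}

\begin{proof}
The potentials agree at both frequencies. Their real parts give $c_1=c_2$ and $\rho_1^{1/2}\Delta\rho_1^{-1/2}=\rho_2^{1/2}\Delta\rho_2^{-1/2}$, and their imaginary parts then give $\gamma_1=\gamma_2$. The functions $\rho_j^{-1/2}$ thus solve the same linear ordinary differential equation on $\mathbb R_+$. They agree for $r\ge R_a$, hence everywhere.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Products of regular radial solutions}\label{sec:regular}

Let $v$ satisfy \eqref{eq:pot} and put $V=\widetilde v-k^2$. The Volterra equation
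\begin{equation}\label{eq:volterra}
 u(r)=1+\int_0^r\!\!\int_0^t (s/t)^{2\ell+2}\,V(s)\,u(s)\,ds\,dt
\end{equation}
has a locally bounded kernel, so it has a unique continuous solution $u=u_{v,\ell}$ on $[0,\infty)$. Differentiation gives $u''+(2\ell+2)u'/r=Vu$, with $u'/r$ and $u''$ bounded near $0$. Therefore $\varphi_{v,\ell}(r)=r^{\ell+1}u_{v,\ell}(r)$ is the regular solution of the radial equation
\begin{equation}\label{eq:radial}
 -\varphi''+\ell(\ell+1)r^{-2}\varphi+V\varphi=0 .
\end{equation}

\begin{lemma}\label{lem:complete}
Let $v_1,v_2$ satisfy \eqref{eq:pot}, let $R>0$ and let $q\in L^1(0,R)$. If
\begin{equation}\label{eq:orth}
 \int_0^R q\,\varphi_{v_1,\ell}\,\varphi_{v_2,\ell}\,dr=0
\end{equation}
for all sufficiently large $\ell$, then $q=0$ a.e.
\end{lemma}

\begin{proof}
Put $V_j=\widetilde v_j-k^2$. Fix $N$ so large that \eqref{eq:orth} holds for $\ell\ge N$ and
\[
 \frac{R^2\,\|V_j\|_\infty}{4N+6}\le\frac14,\qquad j=1,2 .
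\]
For any $d\ge0$, let $X$ be the space of complex polynomials $p(y)=\sum_{n=0}^d a_ny^{2n}$ with the norm $\|p\|=\max_{[0,R]}|p|$. Define linear operators on $X$ by
\[
 D_\tau\colon y^{2n}\mapsto\tau^{2n}y^{2n},\qquad U_j(r)\colon y^{2n}\mapsto u_{v_j,N+n}(r)\,y^{2n}.
\]
Since $(D_\tau p)(y)=p(\tau y)$, we have $\|D_\tau\|\le1$ for $0\le\tau\le1$. The equations \eqref{eq:volterra} for $\ell=N,\dots,N+d$ together say that
\[
 U_j(r)-I=\int_0^r\!\!\int_0^t (s/t)^{2N+2}\,V_j(s)\,D_{s/t}\,U_j(s)\,ds\,dt .
\]
The number $m_j=\max_{0\le r\le R}\|U_j(r)-I\|$ is finite, because $X$ is finite-dimensional. As $\int_0^r\!\int_0^t(s/t)^{2N+2}ds\,dt=r^2/(4N+6)$, taking norms gives $m_j\le\frac14(1+m_j)$, that is, $m_j\le\frac13$. Consequently, whatever $d$ is,
\begin{equation}\label{eq:key}
 \|U_1(r)U_2(r)-I\|\le m_1+m_2+m_1m_2\le\tfrac79,\qquad 0\le r\le R .
\end{equation}

Now put $w(r)=r^{2N+2}q(r)$. For $p\in X$, evaluate the polynomial $U_1(r)U_2(r)p$ at $y=r$. By \eqref{eq:orth},
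\[
 \int_0^R w(r)\,\bigl(U_1(r)U_2(r)p\bigr)(r)\,dr=\sum_{n=0}^d a_n\int_0^R q\,\varphi_{v_1,N+n}\,\varphi_{v_2,N+n}\,dr=0 .
\]
Subtracting this from $\int_0^R wp\,dr$ and using \eqref{eq:key}, we get
\[
 \Bigl|\int_0^R w\,p\,dr\Bigr|\le\tfrac79\,\|w\|_{L^1}\,\|p\|
\]
for every even polynomial $p$. These polynomials are dense in $C[0,R]$ by the Weierstrass theorem, and the functional $p\mapsto\int_0^R wp\,dr$ on $C[0,R]$ has norm $\|w\|_{L^1}$. Hence $\|w\|_{L^1}\le\frac79\|w\|_{L^1}$, and $q=0$ a.e.
\end{proof}

\begin{remark}
It suffices to have \eqref{eq:orth} for $\ell$ in a set $\mathcal L$ of positive integers with $\sum_{\ell\in\mathcal L}1/\ell=\infty$, which is the condition in \cite{Ramm}. Take $N\in\mathcal L$, keep only the monomials $y^{2n}$ with $N+n\in\mathcal L$, and use M\"untz's theorem in place of Weierstrass's.
\end{remark}

\subsection{Partial waves of the Green's function}\label{sec:green}

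Let $Y_\ell$ be a real spherical harmonic of degree $\ell$ with unit norm in $L^2(S^2)$, and put
\begin{equation}\label{eq:partial}
 G_{v,\ell}(r,r')=rr'\int_{S^2}\!\int_{S^2}G_v(r\theta,r'\theta')\,Y_\ell(\theta)Y_\ell(\theta')\,d\theta\,d\theta' .
\end{equation}
This function is continuous for $r,r'>0$, by (G1), the inequality $|r\theta-r'\theta'|\ge\sqrt{rr'}\,|\theta-\theta'|$ and dominated convergence. We write $[f,g]=fg'-f'g$, $r_<=\min(r,r')$ and $r_>=\max(r,r')$. On $[R_a,\infty)$ both $h_\ell$ and $\varphi_{v,\ell}$ solve \eqref{eq:radial}, so $W_{v,\ell}=[h_\ell,\varphi_{v,\ell}]$ is constant there. The next formula is classical, and we include its verification.

\begin{lemma}\label{lem:green}
If $k\in\mathbb R_+\setminus\Sigma_v^P$, then $W_{v,\ell}\ne0$ and
\begin{equation}\label{eq:green}
 G_{v,\ell}(r,r')=\varphi_{v,\ell}(r_<)\,h_\ell(r_>)/W_{v,\ell},\qquad r,r'\ge R_a .
\end{equation}
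\end{lemma}

\begin{proof}
For a function $z$ on $\mathbb R_+$ put $\widehat z(r\theta)=z(r)Y_\ell(\theta)/r$. The function $\widehat\varphi_{v,\ell}$ is $u_{v,\ell}(|x|)$ times a harmonic polynomial, so it belongs to $H^2_{\rm loc}(\mathbb R^3)$. It is a nonzero solution of \eqref{eq:schr} with $f=0$. By (H1), $\widehat z$ is radiating whenever $z$ is a multiple of $h_\ell$ for large $r$. Thus $W_{v,\ell}=0$ would contradict the uniqueness in (G2).

Let $g(r,r')$ be the right-hand side of \eqref{eq:green}. Take a continuous function $b$ with compact support in $(R_a,\infty)$, and put $z(r)=\int g(r,r')b(r')\,dr'$ for $r>0$. By variation of constants, $z$ solves \eqref{eq:radial} with right-hand side $b$. It is a multiple of $\varphi_{v,\ell}$ near $0$ and of $h_\ell$ for large $r$. So (G2) gives $\widehat z=\int G_v(\cdot,x')\,\widehat b(x')\,dx'$. Integrating against $Y_\ell$ over the sphere of radius $r$, we obtain $z(r)=\int G_{v,\ell}(r,r')b(r')\,dr'$. Since $b$ is arbitrary and both kernels are continuous, \eqref{eq:green} follows.
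\end{proof}

\subsection{The Coulomb phase}\label{sec:phase}

\begin{lemma}\label{lem:phase}
Let $R>0$. For all sufficiently large $\ell$,
\begin{equation}\label{eq:small}
 0<\vartheta_\ell(r')-\vartheta_\ell(r)<\pi\qquad\text{whenever } 0<r<r'\le R .
\end{equation}
Moreover, $\Sigma^S_{\alpha,k,R_o}$ has only finitely many points in each bounded interval.
\end{lemma}

\begin{proof}
For large $\ell$ we have $Q_\ell>0$ on $(0,R]$ and, by (H2), $\Re h_\ell(R)>0$. The real solution $\Im h_\ell$ vanishes at $0$, is positive near $0$, and is convex in $(0,R]$ as long as it stays positive. Hence it is positive on all of $(0,R]$, and we may take the argument $\vartheta_\ell/2$ in $(0,\pi)$ there. This argument increases by \eqref{eq:phase} and is less than $\pi/2$ at $R$, which proves \eqref{eq:small}.

By \eqref{eq:small}, only finitely many $\ell$ contribute to $\Sigma^S_{\alpha,k,R_o}\cap(R_o,R]$. Each of them contributes finitely many points, since $\vartheta_\ell$ is continuous and strictly increasing on $[R_o,R]$.
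\end{proof}

\subsection{Demonstration of Theorem~\ref{thm:main}}\label{sec:end}

Write $\varphi_j=\varphi_{v_j,\ell}$ and $W_j=W_{v_j,\ell}$. On $[R_a,\infty)$ both functions $\varphi_j/W_j$ have Wronskian $1$ with $h_\ell$. Hence there is a constant $\delta_\ell\in\mathbb C$ such that
\begin{equation}\label{eq:diff}
 \varphi_1/W_1-\varphi_2/W_2=\delta_\ell h_\ell\quad\text{on }[R_a,\infty).
\end{equation}
By Lemma~\ref{lem:green},
\[
 G_{v_1,\ell}(r,r)-G_{v_2,\ell}(r,r)=\delta_\ell\,|h_\ell(r)|^2e^{i\vartheta_\ell(r)},\qquad r\ge R_a .
\]
In case (A) the left-hand side vanishes at $r=R_o$ by \eqref{eq:partial}, so $\delta_\ell=0$. In case (B) it is real at $r=R_o$ and at $r=R_o^\dagger$, because $Y_\ell$ is real. If $\delta_\ell\ne0$, this forces $\vartheta_\ell(R_o^\dagger)-\vartheta_\ell(R_o)\in\pi\mathbb Z$, which Lemma~\ref{lem:phase} excludes for large $\ell$.

In both cases, therefore, $\delta_\ell=0$ for all large $\ell$. For these $\ell$, \eqref{eq:diff} shows that $[\varphi_1,\varphi_2]$ vanishes at $R_a$. It also vanishes at $0$, and its derivative is $(\widetilde v_2-\widetilde v_1)\varphi_1\varphi_2$ by \eqref{eq:radial}. Thus \eqref{eq:orth} holds with $R=R_a$ and $q=\widetilde v_2-\widetilde v_1$. Lemma~\ref{lem:complete} gives $\widetilde v_1=\widetilde v_2$ a.e.\ on $(0,R_a)$, and both equal $\alpha/r$ for $r\ge R_a$. \qed

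\section{Conclusion}

We proved that a radial potential with a Coulomb tail is determined by its Green's function on one sphere, or by the imaginary part of this function on any two spheres in the exterior region. The inverse problem is settled by the estimate \eqref{eq:key}, which holds because dilations do not increase the maximum norm of a polynomial. Only large angular degrees enter, and this is why the exceptional heights disappear. The argument depends on spherical symmetry, so it does not replace the multidimensional theory in the settings of \cite{Nov24,MH}.

\end{document}
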